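\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Flatness of Yang-Baxter deformations of\\
quadratic algebras and quantum semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{proposition}{Proposition}[section]
\newcommand{\Proof}{\noindent{\em Proof.}\ }
\newcommand{\QED}{\hspace{0.2in}\vrule width 6pt height 6pt depth 0pt\medskip}
\newcommand{\ot}{\otimes}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}

\begin{document}
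\maketitle

\begin{abstract}
Let $S_h$ be a formal family of Yang-Baxter operators whose
eigensubmodules decompose $(V\ot V)[[h]]$. The decomposition determines
quadratic algebras and a quantum semigroup. By a criterion of Donin and
Shnider, these are flat in $h$ provided that, for every $k$, the algebra
$A_k$ generated by the eigenprojections on $V^{\ot k}$ is semisimple and
keeps its dimension. We prove that both hypotheses hold automatically,
for any number of eigenvalues, in each of three cases: $S_0$ is the flip;
$S_h$ is unitary; $S_0$ is unitary and closed and the eigenvalues of
$S_h$ remain distinct at $h=0$. The first case contains all
Drinfeld-Jimbo operators. The proof in the second case also shows that
the unitary Yang-Baxter operators with given dimension and spectrum fall
into finitely many equivalence classes.

It is then natural to expect that semisimplicity alone makes every
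Yang-Baxter deformation flat. We disprove this by an example with
$\dim V=4$. The example shows that in the results above one can replace
neither the flip by the super flip nor unitary operators by Hermitian
ones.
\end{abstract}

\section{Yang-Baxter operators, flatness, and notations}
\label{s1}
Throughout, $V$ is a finite-dimensional complex vector space,
$E_k=\End(V^{\ot k})$, $O=\CC[[h]]$ and $K=\CC((h))$. For $x\in E_2$ we
write $x_j$ for $x$ acting in the positions $j,j+1$ of a tensor power,
and $x_{ab}$ for $x$ acting in the positions $a,b$. The flip is denoted
by $\sigma$, and $\Ad(g)x=gxg^{-1}$. A Yang-Baxter (YB) operator is an
invertible $S$ with
\[ S_1S_2S_1=S_2S_1S_2. \]
The operators $S_j$ then define a representation of the braid group
$Br_k$ on $V^{\ot k}$. We call $S$ closed (or skew-invertible, cf.\
\cite{Gu}) if it is nondegenerate as a tensor in $E_1\ot E_1$, that is,
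$S=\sum a_\alpha\ot b_\alpha$ for two bases $a_\alpha$, $b_\alpha$ of
$E_1$.

An operator on a free $O$-module is diagonalizable if the module is the
direct sum of its eigensubmodules. By a {\em YB deformation} we mean a
diagonalizable YB operator $S_h\in E_2[[h]]$. Thus
\[ S_h=\sum_{i=1}^n\la_{ih}P^i_h, \]
where the $\la_{ih}\in O$ are distinct and the $P^i_h$ are the
projections of a decomposition $V^{\ot2}[[h]]=\oplus_iI_{ih}$. Omitting
the index $h$ means putting $h=0$. The numbers $\la_i$ are allowed to
coincide, as they usually do for Drinfeld-Jimbo operators. So the
decomposition $\oplus I_i$ may be finer than the eigenspace decomposition
of $S$.

Put $J_{mh}=\oplus_{i\ne m}I_{ih}$, and let $Q_{mh}$ be the quadratic
algebra with generators $V[[h]]$ and relations $J_{mh}$. Its component of
degree $k$ is $V^{\ot k}[[h]]/J^k_{mh}$, where
$J^k_{mh}=\sum_j\Ker P^m_{h,j}$. Put also
$I^{(k)}_{mh}=\cap_j\Ker(1-P^m_{h,j})$. As in \cite{DS}, the pair
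$(I_{mh},J_{mh})$ is called well situated if
$V^{\ot k}[[h]]=I^{(k)}_{mh}\oplus J^k_{mh}$ for every $k$.

Let $A_{kh}\subset E_k[[h]]$ be the $O$-algebra generated by all
$P^i_{h,j}$, and $A_k\subset E_k$ the algebra generated by all $P^i_j$.
The quantum semigroup $M_h$ is the quadratic algebra with generators
$E_1[[h]]$ and relations $\sum_i[P^i_h,E_2[[h]]]$. Its component of
degree $k$ is
\begin{equation}\label{eM}
M_h^k=E_k[[h]]\,/\,[A_{kh},E_k[[h]]].
\end{equation}
Over $K$ it is the bialgebra attached to $S_h$ in \cite{FRT}.

A graded $O$-algebra is flat if its components are free. We say that
{\em $S_h$ is flat} if $M_h$ and all $Q_{mh}$ are flat and all pairs
$(I_{mh},J_{mh})$ are well situated. A submodule is splitting if it is a
direct summand. Donin and Shnider \cite[Proposition 2.5, Remarks 2.3]{DS}
proved that $S_h$ is flat if, for all $k$, the algebra $A_k$ is
semisimple and $A_{kh}$ is splitting. They checked these hypotheses for
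Hecke and Birman-Wenzl symmetries and for Drinfeld-Jimbo operators. Our
aim is to derive the hypotheses from the braid relation
(Propositions \ref{flip}, \ref{unit} and \ref{closed}) and to show that
this is not always possible (Proposition \ref{counter}).

Two standard facts will be used. First, an algebra generated by Hermitian
operators is semisimple. Second, semisimple algebras are rigid
\cite[Proposition 2.2]{DS}: if $A$ is semisimple, then any homomorphism
$A\to E_k[[h]]$ is conjugate under $1+hE_k[[h]]$ to its value at $h=0$,
and any splitting subalgebra of $E_k[[h]]$ with reduction $A$ is
conjugate in the same way to $A[[h]]$.

\section{The braid relation and semisimplicity}
\label{s2}
We begin with the criterion of \cite{DS}, to which we add a converse.

\begin{proposition}
\label{crit}
Suppose that all $A_k$ are semisimple. The following are equivalent:

a) all $A_{kh}$ are splitting;

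b) for each $k$ there is $F\in1+hE_k[[h]]$ with
$F^{-1}A_{kh}F\subset A_k[[h]]$;

c) $M_h$ is flat;

d) $S_h$ is flat.
\end{proposition}
\Proof By Nakayama's lemma the inclusion in b) is an equality. So b)
implies a), and also c) by (\ref{eM}). Rigidity shows that a) implies b).

Assume c). The trace form identifies the dual of $M^k_h$ with the
commutant of $A_{kh}$. Since $M^k_h$ is free, this commutant is a
splitting subalgebra whose reduction is the commutant $C$ of $A_k$. The
algebra $C$ is semisimple, so a conjugation turns the commutant of
$A_{kh}$ into $C[[h]]$. The double commutant theorem gives b).

It remains to see that b) makes the pairs well situated. After a
conjugation, $A_{kh}=A_k[[h]]$. Let $\fa$ be the span of the nonempty
products of the $P^i_{h,j}$ with $i\neq m$. It is an ideal, and
$A_{kh}=O+\fa$. Moreover, $J^k_{mh}=\fa V^{\ot k}[[h]]$, and
$I^{(k)}_{mh}$ consists of the vectors killed by $\fa$. If $\fa$ maps
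onto $A_k$, then $\fa=A_{kh}$. Otherwise it maps onto the kernel of a
character $\chi$ of $A_k$. The $O$-linear extension of $\chi$ sends
$P^i_{h,j}$, $i\ne m$, to idempotents divisible by $h$, hence to zero, so
$\fa=(\Ker\chi)[[h]]$. In both cases $\fa$ is generated by a central
idempotent, and the claim follows.\QED

Next we consider the infinitesimal form of the braid relation. Put
\[ \{x,y\}=[x_{12},y_{13}+y_{23}],\qquad a\cdot x=[a\ot1+1\ot a,x] \]
for $x,y\in E_2$ and $a\in E_1$. An {\em infinitesimal braiding} is a
tensor $u\in\Sym^2E_1$ with $\{u,u\}=0$. The contraction of the second
factor of $u$ with $\xi\in E_1^*$ is denoted by $u_\xi$, and $\fg(u)$ is
the space of all $u_\xi$. If $a\cdot u=0$, then
$[a,\fg(u)]\subset\fg(u)$. The equation $\{u,u\}=0$ says that
$u_\xi\cdot u=0$ for all $\xi$. Hence $\fg(u)$ is a Lie algebra and $u$
is invariant under it.

For a Lie subalgebra $\fl\subset E_1$ put
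$\Omega(\fl)=(\Sym^2\fl)^{\fl}$. Suppose that $\fl$ acts semisimply on
$V$. Recall that $\fl$ is then the sum of a diagonalizable center $\fz$
and a semisimple ideal, that it acts semisimply on all tensor spaces, and
that its ideals also act semisimply. The space $\Omega(\fl)$ is spanned
by $\Sym^2\fz$ and the split Casimirs of the simple ideals. Choose a
Hermitian metric on $V$ which is invariant under a compact form of
$[\fl,\fl]$ and makes the weight spaces of $\fz$ orthogonal. For this
metric, $\sigma$ and the elements of $\Omega(\fl)$ are commuting normal
operators.

In the next two propositions, conjugation by $g$ means $\Ad(g\ot g)$.

\begin{proposition}
\label{normal}
Let $\fc\subset E_1$ be an associative subalgebra with unit, and let
$t\in\Sym^2\fc\,[[h]]$ be an infinitesimal braiding with constant term
$u$. Suppose that $\fg=\fg(u)$ acts semisimply on $V$, and let $\fd$ be
its centralizer in $\fc$. Then $t$ is conjugate under $1+h\fc[[h]]$ to
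an element of $(\Omega(\fg)+\Sym^2\fd)[[h]]$.
\end{proposition}
\Proof Note that $u\in\Omega(\fg)$. Suppose that the coefficients of $t$
in degrees less than $m$ lie in $\Omega(\fg)+\Sym^2\fd$, and let $w$ be
the coefficient of $h^m$. On $\Omega(\fg)+\Sym^2\fd$ the bracket
$\{\,,\}$ vanishes as soon as one argument is in $\Omega(\fg)$. Therefore
$\{u,w\}+\{w,u\}\in\fd^{\ot3}$. Contracting the third factor with $\xi$,
we get $w_\xi\cdot u+u_\xi\cdot w\in\fd^{\ot2}$.

The map $a\mapsto a\cdot u$ is $\fg$-equivariant and kills
$\fd=\fc^{\fg}$. So the module $\fc\cdot u$ lies in the sum of the
nontrivial isotypic components of $\fc^{\ot2}$. The same holds for
$\fg\cdot w$, while $\fd^{\ot2}$ is a trivial module. Hence
\begin{equation}\label{elin}
w_\xi\cdot u+u_\xi\cdot w=0\qquad\text{for all }\xi.
\end{equation}
Thus $w$ is invariant modulo $\fc\cdot u$, and by semisimplicity
$w-a\cdot u$ is invariant for some $a\in\fc$. After conjugation by
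$1-h^ma$ we may assume that $w$ is invariant. Now (\ref{elin}) gives
$w_\xi\cdot u=0$, so $w_\xi$ is invariant modulo $\fg$. Consequently
$w_\xi\in\fg+\fd=\fs\oplus\fd$, where $\fs=[\fg,\fg]$. It follows that
\[ w\in(\Sym^2(\fs\oplus\fd))^{\fg}=\Omega(\fs)\oplus\Sym^2\fd. \]
The successive conjugations converge $h$-adically.\QED

\begin{proposition}
\label{red}
a) If $u\in E_2$ is a diagonalizable infinitesimal braiding, then
$\fg(u)$ acts semisimply on $V$.

b) A diagonalizable infinitesimal braiding $t\in E_2[[h]]$ is conjugate
under $1+hE_1[[h]]$ to an element of $\Omega(\fl)[[h]]$, where
$\fl\subset E_1$ is a Lie algebra acting semisimply on $V$.
\end{proposition}
\Proof a) Take a basis adapted to a composition series of the
$\fg(u)$-module $V$, and let $\bar x$ be the block diagonal part of
$x\in\fg(u)$. There is a diagonal matrix $g$, whose entries are powers of
$h$, such that $gxg^{-1}\in\bar x+hE_1[h]$ for all $x\in\fg(u)$.
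Conjugating $u$ by $g$ we get an infinitesimal braiding $t$ over $O$. Let
$\bar u$ be its constant term. The algebra of all $\bar x$ acts
semisimply, and $\fg(\bar u)$ is an ideal in it. So
Proposition \ref{normal} applies with $\fc=E_1$. It shows that $t$ is
conjugate to $\bar u+v$, where $v\equiv0\bmod h$ and $v$ commutes with
$\bar u$.

The minimal polynomial $p$ of $u$ has simple roots and annihilates $t$
and $\bar u$. Hence $p'(\bar u)$ is invertible, and
\[ 0=p(\bar u+v)=v\,(p'(\bar u)+\text{terms divisible by }h) \]
gives $v=0$. So $u$ and $\bar u$ are conjugate over $K$, and $\fg(u)$
acts semisimply on $V\ot K$. Then it acts semisimply on $V$.

b) Consider the Lie algebras $\fl\subset E_1$ acting semisimply for which
some conjugate of $t$ has the form
\[ t'+t'',\qquad t'\in\Omega(\fl)[[h]],\quad t''\in\Sym^2\fc\,[[h]],
\quad \fc=\End_{\fl}V. \]
The zero algebra is one of them. Take one of maximal dimension and assume
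that $t=t'+t''$. If all coefficients of $t''$ lie in
$\Sym^2(\fl\cap\fc)\subset\Omega(\fl)$, we are done. Otherwise, after
moving some initial terms to $t'$, we have $t''=h^m(u+\cdots)$ with
$\fg(u)\not\subset\fl$.

Clearly $\{t'',t''\}=\{t,t\}=0$. The joint eigenprojections of
$\Omega(\fl)$ commute with $t$, and $t'$ is scalar on their images. So
$t''$ is diagonalizable, and hence so are $h^{-m}t''$ and $u$. By a),
Proposition \ref{normal} applies to $h^{-m}t''$. The conjugation which it
provides fixes $t'$. The algebras $\fl$ and $\fg(u)$ commute, so their
sum acts semisimply. Thus $\fl+\fg(u)$ belongs to our class, contrary to
the choice of $\fl$.\QED

For the rest of this section, $V$ has a Hermitian metric and $S$ is a
unitary YB operator. The ground field may be either $\CC$ or $K$. In the
second case complex conjugation fixes $h$, and positivity refers to the
order on $\RR((h))$ in which $h>0$.

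Let $\tau$ be the normalized trace, and let $\tau'$, $\tau''$ be the
normalized partial traces over the first and the last factor. The form
$\langle x,y\rangle=\tau(x^*y)$ is positive definite. For $\nu=\pm1$ put
$U_\nu=S_k^\nu\cdots S_1^\nu\in E_{k+1}$. The braid relation gives
\begin{equation}\label{eshift}
U_\nu^{-1}S_jU_\nu=S_{j+1},\qquad j<k.
\end{equation}
Define
\[ D_k=\{x\in E_k:\ U_\nu^{-1}(x\ot1)U_\nu=1\ot x\ \text{ for }\nu=\pm1\}, \]
\[ T_\nu x=\tau'(U_\nu^{-1}(x\ot1)U_\nu),\qquad T=(T_1+T_{-1})/2. \]
Then $D_k$ is a $*$-algebra containing all $S_j$, and $T$ is an
endomorphism of the $D_k$-bimodule $E_k$. Let $\pi$ be the orthogonal
projection of $E_k$ onto $D_k$. For $w\in E_2$ let $dw\in E_3$ be the
derivative of $S_1S_2S_1-S_2S_1S_2$ in the direction $w$.

\begin{proposition}
\label{aver}
a) $\pi(x\ot1)=\pi x\ot1$ and $\pi(1\ot x)=1\ot\pi x$. Moreover,
$\pi d=d\pi$.

b) If $dw=0$, then for each $k$ there is $Y\in E_k$ such that
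$(w-\pi w)_j=[S_j,Y]$ for all $j<k$.

c) Suppose that $S$ is closed. Then $\theta=\tau'(S)$ is an invertible
element of $D_1$, and in b) for $k=2$ one can take $Y=a\ot1+1\ot a$ with
$a\in E_1$.
\end{proposition}
\Proof a) We have
\[ 2\,{\rm Re}\,\langle x,(1-T_\nu)x\rangle=
\|U_\nu^{-1}(x\ot1)U_\nu-1\ot x\|^2. \]
Hence $\Ker(1-T)=D_k=\Ker(1-T^*)$, and the image of $1-T$ is $D_k^\bot$.
It follows that
\begin{equation}\label{epol}
1-\pi=\varphi(T)(1-T)
\end{equation}
for a polynomial $\varphi$, which can be chosen the same for any finite
set of values of $k$. Taking adjoints expresses $\pi$ through $T^*$ in
the same way. Now $T_\nu^*x=\tau''(U_\nu(1\ot x)U_\nu^{-1})$. Cancelling
the extreme factor of $U_\nu$, we see that $T(x\ot1)=Tx\ot1$ and
$T^*(1\ot x)=1\ot T^*x$. This proves the first two formulas. The third
follows because $\pi$ is a bimodule map.

b) The operator $S+\delta w$, where $\delta^2=0$, satisfies the braid
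relation. Write the corresponding product as $U_\nu(1+\delta z_\nu)$.
Then (\ref{eshift}) gives
$U_\nu^{-1}w_jU_\nu+[S_{j+1},z_\nu]=w_{j+1}$. Applying $\tau'$ and
averaging over $\nu$, we get
\[ (1-T)w_j=[S_j,y],\qquad y=\tau'(z_1+z_{-1})/2. \]
By (\ref{epol}) we can take $Y=\varphi(T)y$.

c) Write $S=\sum a_\alpha\ot b_\alpha$ with two bases of $E_1$. There is
$\kappa\in E_1$ such that
$\tau'((\kappa\ot1)S)=\sum\tau(\kappa a_\alpha)b_\alpha=1$. Multiply the
identity $S_1^\nu S_2S_1^{-\nu}=S_2^{-\nu}S_1S_2^\nu$ by $\kappa\ot1\ot1$
and apply $\tau'$. The right side becomes $1$. Comparing the coefficients
of $b_\alpha$ in the last factor, we find
\[ \tau'((\kappa\ot1)S^\nu(1\ot x)S^{-\nu})=\tau(\kappa x)1,
\qquad x\in E_1. \]
The trace of this identity says that $T_\nu\kappa=\kappa$. So
$\kappa\in D_1$, that is, $(\kappa\ot1)S^\nu=S^\nu(1\ot\kappa)$. The
definition of $\kappa$ now reads $\theta\kappa=1$, and the last display
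becomes
\begin{equation}\label{ebi}
\tau'(S^\nu(1\ot x)S^{-\nu})=\tau(x)1.
\end{equation}
Let $k=2$ and $(S+\delta w)^\nu=S^\nu(1+\delta v)$. Then
$z_\nu=v_1+S_1^{-\nu}v_2S_1^\nu$, and (\ref{ebi}) gives
$\tau'z_\nu=\tau'v\ot1+1\ot\tau'v$. It also gives $T(1\ot a)=1\ot Ta$.
So $y$ and $\varphi(T)y$ have the required form.\QED

For $x\in D_2$ we have, by definition,
\begin{equation}\label{eD}
S_2^{-\nu}x_1S_2^\nu=S_1^\nu x_2S_1^{-\nu},\qquad\nu=\pm1.
\end{equation}
Let $f$ be an element of $D_2[[h]]$ or of $D_2[\delta]$. Using (\ref{eD})
to move $S_1S_2S_1$ to the left, we see that the braid relation for $Sf$
is equivalent to
\begin{equation}\label{ef}
f_2\,(S_1^{-1}f_2S_1)\,f_1=f_1\,(S_1f_2S_1^{-1})\,f_2.
\end{equation}
Put $N=\{x\in D_2:[x_2,S_1^2]=0\}$. For $x\in N$ the four operators in
(\ref{eD}) coincide, so that $[x_1,S_2^2]=0$ as well.

\begin{proposition}
\label{entr}
a) $N$ is invariant under $\Ad(S)$.

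b) For $x\in N$ and each $k$ there is $X\in E_k$ such that
$[S,x]_j=[S_j,X]$ for all $j<k$.

c) If $S$ is closed and $x\in N$, then all $x_j$ commute with the pure
braid group.
\end{proposition}
\Proof a) We must show that $x_2$ commutes with
$S_2^{-1}S_1^2S_2=S_1S_2^2S_1^{-1}$. This holds because
$S_1^{-1}x_2S_1=S_2x_1S_2^{-1}$ commutes with $S_2^2$.

b) For $a<b$ put
\[ x_{[ab]}=\Ad(S_{b-1}\cdots S_{a+1})\,x_a=\Ad(S_a\cdots S_{b-2})\,x_{b-1}. \]
The two expressions agree by induction on $b-a$, since
$\Ad(S_{a+1})x_a=\Ad(S_a)x_{a+1}$. We claim that, for $(a,b)\ne(j,j+1)$,
the map $\Ad(S_j)$ acts on $x_{[ab]}$ by applying the transposition
$(j,j+1)$ to the indices.

For $j=b$ and $j=a-1$ this is the definition. The second expression shows
that $S_b^2$ commutes with $x_{[ab]}$, and the first shows the same for
$S_{a-1}^2$. This gives the reverse moves, that is, the cases $j=b-1$ and
$j=a$. For $a<j<b-1$ we use
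$S_jS_{b-1}\cdots S_{a+1}=S_{b-1}\cdots S_{a+1}S_{j+1}$ and
$[S_{j+1},x_a]=0$. In the other cases the operators act on disjoint
factors. The claim is proved, and we take $X=\sum_{a<b}x_{[ab]}$.

c) Let $W=S_2S_1S_3S_2^\nu\in E_4$. By the claim, $Wx_1=x_3W$ and
$Wx_3=x_1W$. Let $\bar W=\tau'\tau'(W)$ be the trace over the first two
factors. Then
\[ x\bar W=\tau'\tau'(Wx_1)=\tau'\tau'(x_1W)=\bar Wx. \]
Since $\theta\in D_1$ and $S_2S_3S_2^\nu=S_3^\nu S_2S_3$, we have
\[ \bar W=(\theta\ot1)S^\nu(\theta\ot1)S=(\theta\ot\theta)S^{\nu+1}. \]
Using both values of $\nu$ and the invertibility of $\theta$, we get
$[x,S^2]=0$. So the span of all $x_{[ab]}$, $x\in N$, is a $Br_k$-module
on which every $S_j^2$ acts trivially. The pure braid group is the normal
closure of the squares of the generators.\QED

{\bf Remark 2.1.} The elements of $N$ are analogs of the entropic maps of
Eisermann \cite{Ei}. He showed by averaging over a finite group that
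every deformation of the YB operator of a finite rack is equivalent to an
entropic one. Here the operator $T$ takes the place of the group.
Proposition \ref{aver}~a) is a commuting square property; related
commuting squares for unitary YB operators were found by Conti and
Lechner \cite{CL}. The element $\kappa$ is the one which defines the
usual quantum trace of a closed operator.

\section{Applications}
\label{s3}
1). Let $S_h$ be an arbitrary YB deformation of the flip. We first show,
by the standard duality construction, that $S_h$ comes from a
quasitriangular quantized universal enveloping (QUE) algebra.

Let $B$ be the bialgebra $M_h$ modulo its torsion, $\varepsilon$ its
counit, and $\fm=hB+\Ker\varepsilon$. Since $S=\sigma$, the finitely
generated algebra $B/hB$ is commutative. The bialgebra $B\ot_OK$ has a
coquasitriangular form $r$ for which $S_h$ is the braiding of the basic
comodule \cite[VIII.6]{Ka}. The values of $r$ on monomials are matrix
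entries of braids. So $r$ maps $B\ot B$ to $O$, and
$r\equiv\varepsilon\ot\varepsilon\bmod h$. By multiplicativity,
$r(\fm^s,B)$ and $r(B,\fm^s)$ lie in $h^sO$.

Let $H$ be the algebra of $\fm$-adically continuous linear forms
$B\to O$. It is torsion free and $h$-adically complete. The quotient
$H/hH$ embeds in the continuous dual $H_0$ of $B/hB$. The latter is a
connected cocommutative bialgebra, hence the enveloping algebra of a Lie
algebra, and this Lie algebra is finite-dimensional.

In fact $H/hH=H_0$. It suffices to show that a continuous form
$f:B\to h^{-s}O/O$ equals $hf'$ for a continuous form $f':B\to K/O$. The
ring $B/h^{s+1}B$ is Noetherian, and its ideal $\fm$ is generated by $h$
and by elements central modulo $h$. Such an ideal has the Artin-Rees
property \cite[\S4.2]{McR}. So the form $hb\mapsto f(b)$ on $hB$ vanishes
on $hB\cap\fm^l$ for large $l$. As $K/O$ is injective, this form extends
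to $B/\fm^l$, which gives $f'$.

Thus $H$ is a QUE algebra, $r\in H\hat\ot H$ is an R-matrix congruent to
$1$ modulo $h$, and $S_h$ is the braiding of the $H$-module $V[[h]]$.

We now use a theorem of Drinfeld \cite[Theorem 3.15]{Dr1}, \cite{Dr2}.
A twist congruent to $1$ modulo $h$ turns any quasitriangular QUE algebra
into the completed enveloping algebra of a Lie algebra over $O$, with the
usual comultiplication, the R-matrix $e^{h{\bf t}/2}$ for an invariant
symmetric tensor ${\bf t}$, and an associator which is a series in
$h{\bf t}_{12}$, $h{\bf t}_{23}$ with constant term $1$. No
semisimplicity is required in this theorem.

Let $t\in hE_2[[h]]$ be the image of $h{\bf t}/2$. It is an infinitesimal
braiding, and for every $k$ there is $F\in1+hE_k[[h]]$ such that
\begin{equation}\label{eDr}
F^{-1}S_{h,j}F=\Ad(\phi_j)(\sigma e^t)_j,\qquad j<k.
\end{equation}
Here $\phi_j$ is a series in the $t_{ab}$ with constant term $1$, and
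$\phi_1=1$. In particular, $2t$ is conjugate to $\log S_h^2$, so $t$ is
diagonalizable. By Proposition \ref{red}~b), after changing $F$ by a
tensor power of an element of $1+hE_1[[h]]$, we may assume that
$t\in\Omega(\fl)[[h]]$, where $\fl$ acts semisimply.

The operator $\sigma e^t$ is now scalar on each joint eigenspace of
$\sigma$ and $\Omega(\fl)$. So its eigenprojections are independent of
$h$ and Hermitian for a suitable metric. By (\ref{eDr}) for $k=2$, they
are the $P^i$. Hence all $A_k$ are semisimple.

An eigenvalue of $\sigma e^t$ determines the corresponding eigenvalues of
$\sigma$ and $t$. Therefore $\sigma$ and $t$ are $O$-linear combinations
of the $P^i$, and all $t_{ab}$ and $\phi_j$ belong to $A_k[[h]]$. Since
$P^i_h$ is a polynomial in $S_h$ over $K$, (\ref{eDr}) yields
\[ F^{-1}P^i_{h,j}F=\Ad(\phi_j)P^i_j\in A_k[[h]]. \]
Proposition \ref{crit} now gives

\begin{proposition}
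\label{flip}
Every YB deformation of the flip is flat. For such a deformation all
$A_k$ are semisimple and all $A_{kh}$ are splitting.
\end{proposition}

For Hecke and Birman-Wenzl deformations of the flip, flatness was known
from \cite{GGS} and \cite[Proposition 3.1]{DS}. For Drinfeld-Jimbo
operators it is \cite[Proposition 3.2]{DS}, and the last step above
follows the proof given there. In that case a semisimple Lie algebra is
part of the data. In general it is Proposition \ref{red} that supplies a
reductive one.

2). Let $S_h$ be a YB deformation with $S_h^*S_h=1$, where $h$ is
regarded as real. Then all $P^i_h$ are Hermitian. We apply
Section \ref{s2} to $S_h$ over the field $K$. Until (\ref{eLax}) we drop
the index $h$, and a dot denotes $d/dh$.

For $g=\sum P^i\dot P^i$ we have $\dot P^i=[P^i,g]$. So $w=\dot S$
satisfies $dw=0$ and
\[ w=\Lambda+[S,g],\qquad \Lambda=\sum\dot\la_iP^i\in D_2. \]
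By Proposition \ref{aver}~a), $d\pi w=0$. Equation (\ref{ef}) for
$f=1+\delta S^{-1}\pi w$ says that $N$ contains
\[ S^{-1}\pi w=S^{-1}\Lambda+(1-\Ad(S^{-1}))\pi g. \]
The operator $\Ad(S)$ is diagonalizable, preserves $N$, and fixes
$S^{-1}\Lambda$. Hence the second summand equals $(1-\Ad(S^{-1}))x$ for
some $x\in N$, and $\pi w=\Lambda+[S,x]$. Propositions \ref{aver}~b) and
\ref{entr}~b) now give $G=X+Y\in E_k$ with $w_j=\Lambda_j+[S_j,G]$ for
all $j$. Thus $G-g_j$ commutes with $S_j$, and so with every $P^i_j$.
Consequently
\begin{equation}\label{eLax}
\dot P^i_j=[P^i_j,G]\qquad\text{for all }i,j.
\end{equation}

By (\ref{eLax}), the trace of any product of the $P^i_{h,j}$ is
independent of $h$. Let $a_h$ be a noncommutative polynomial in the
$P^i_{h,j}$, with complex coefficients, which vanishes at $h=0$. Then
$\tr(a_h^*a_h)=0$, so $a_h=0$. Therefore $P^i_j\mapsto P^i_{h,j}$ extends
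to a homomorphism of the semisimple algebra $A_k$. From rigidity and
Proposition \ref{crit} we get

\begin{proposition}
\label{unit}
Every unitary YB deformation is flat. Moreover, for each $k$ there is
$F\in1+hE_k[[h]]$ such that $F^{-1}P^i_{h,j}F=P^i_j$ for all $i,j$.
\end{proposition}

The derivation of (\ref{eLax}) is equally valid over $\CC$, at each point
of a smooth path of unitary YB operators $\sum\la_iP^i$ with distinct
$\la_i$. For each $n\le(\dim V)^2$, the tuples $(\la_i,P^i)_{i\le n}$ of
this kind form a semialgebraic set. Such a set has finitely many
connected components, and two points of one component are joined by a
continuous path which is smooth outside a finite set
\cite[Chapter 2]{BCR}. So the traces of all products of the $P^i_j$ are
constant on each component. These traces determine the family of
Hermitian operators $P^i_j$ up to unitary equivalence. This proves

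\begin{proposition}
\label{fin}
Fix a finite-dimensional Hermitian space $V$.

a) The quadratic algebras and quantum semigroups of all unitary YB
operators on $V\ot V$ have only finitely many different Hilbert series.

b) Call two YB operators equivalent if their representations of $Br_k$
are isomorphic for every $k$. Then the unitary YB operators on $V\ot V$
with a given spectrum form finitely many equivalence classes.
\end{proposition}

For involutive operators, b) follows from the classification of Lechner,
Pennig and Wood \cite{LPW}. Operators with two eigenvalues are studied in
\cite{Le}. Martin and Rowell \cite{MR} proved that in a fixed dimension
the equivalence of operators with semisimple braid representations can be
tested on a bounded number of strands.

3). Let $S$ be unitary and closed, and let $S_h$ be a YB deformation of
$S$, not necessarily unitary, such that the numbers $\la_i$ are distinct.
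The $P^i$ are then Hermitian, so all $A_k$ are semisimple. We apply
Section \ref{s2} to $S$ over $\CC$.

Suppose that the coefficients of $S_h$ in degrees less than $m$ lie in
$D_2$, and let $w$ be the coefficient of $h^m$. The braid relation gives
$dw\in D_3$, so $d(w-\pi w)=0$. By Proposition \ref{aver}~c), applied to
$w-\pi w$, we have $w-\pi w=[S,a\ot1+1\ot a]$. Conjugation by
$(1+h^ma)^{\ot2}$ replaces $w$ by $\pi w$. In the limit we get $S_h=Sf$
with $f\in1+hD_2[[h]]$.

Let $Z_k\subset E_k$ be the commutant of the pure braid group, acting by
means of $S$. Suppose that the coefficients of $f$ in degrees less than
$m$ lie in $N$, and let $x$ be the coefficient of $h^m$. By (\ref{ef})
and Proposition \ref{entr}~c),
\[ (1-\Ad(S_1^2))(S_1^{-1}x_2S_1)\in Z_3. \]
This element lies in both the image and the kernel of the diagonalizable
operator $1-\Ad(S_1^2)$, so it vanishes. Hence $x\in N$. By induction,
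$f_j\in1+hZ_k[[h]]$ for all $j<k$.

Fix $k$, and let $\rho_h$ and $\rho$ be the representations of $Br_k$
defined by $S_h$ and $S$. We have shown that
\[ z(\beta)=\rho_h(\beta)\rho(\beta)^{-1}\in1+hZ_k[[h]],\qquad\beta\in Br_k. \]
The orthogonal projection onto $A_k$ commutes with $\Ad\rho$. So
$Z_k=(Z_k\cap A_k)\oplus Z'$, where $Z'=Z_k\cap A_k^\bot$, and $Br_k$
acts on both summands through the symmetric group.

Suppose that, after conjugating $\rho_h$ by an element of $1+hZ_k[[h]]$,
the coefficients of all $z(\beta)$ in degrees less than $m$ lie in $A_k$.
Let $c(\beta)$ be the $Z'$-component of the coefficient of $h^m$. Then
$c$ is a $1$-cocycle. Let $\beta_j$ be a standard generator of $Br_k$.
The polynomial $p_h(x)=\prod(x-\la_{ih})$ annihilates $\rho_h(\beta_j)$.
In this relation take the $A_k^\bot$-component of the coefficient of
$h^m$ and multiply it by $P^i_j$ on both sides. The result is
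\[ \la_i\,p'(\la_i)\,P^i_j\,c(\beta_j)\,P^i_j=0. \]
Since $p'(\la_i)\ne0$ and $\Ad(S_j)$ is an involution on $Z'$, we get
\[ c(\beta_j^2)=(1+\Ad(S_j))c(\beta_j)=2\sum_iP^i_jc(\beta_j)P^i_j=0. \]
On the pure braid group, $c$ is a $Br_k$-equivariant homomorphism, so it
vanishes there. Thus $c$ is a cocycle of the symmetric group, and
$c(\beta)=\Ad(\rho(\beta))y-y$ for some $y\in Z'$. Conjugation by
$1+h^my$ removes it.

In the limit, $\rho_h$ takes its values in $A_k[[h]]$. As the $\la_i$ are
distinct, the $P^i_h$ are polynomials in $S_h$ over $O$. So condition b)
of Proposition \ref{crit} holds, and we arrive at

\begin{proposition}
\label{closed}
Let $S$ be a closed unitary YB operator. Every YB deformation of $S$
whose eigenvalues remain distinct at $h=0$ is flat.
\end{proposition}

This applies, for example, to all finite bijective nondegenerate
set-theoretic solutions, and to the operators
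$e_a\ot e_b\mapsto q_{ab}e_b\ot e_a$ with $|q_{ab}|=1$. For racks, the
reduction to $f\in N[[h]]$ corresponds to the theorem of Eisermann
recalled in Remark 2.1.

4). These results suggest that a YB deformation is flat whenever all
$A_k$ are semisimple. We now show that this is false.

Let $V=V_1\oplus V_2$, where $V_a$ has the basis $u_a,v_a$. We take these
four vectors to be orthonormal and omit the tensor signs. Put
$c_a=\cos\omega_a$ and $s_a=\sin\omega_a$, and consider two choices of
parameters:
\[ \text{(i)}\ \ \omega_1=\pi/3,\ \omega_2=h,\ \gamma=2;\qquad\quad
\text{(ii)}\ \ \omega_1=h,\ \omega_2=h^2,\ \gamma=1. \]
In both cases $s_2/s_1$ is a nonzero element of $hO$. Let $\la=c_1c_2$,
$\gamma_{11}=\la$, $\gamma_{12}=\gamma_{21}=1$ and $\gamma_{22}=\gamma$.
Define $S_h$ on $V_a\ot V_b$ as $\gamma_{ab}R$, where
\begin{align*}
R(u_au_b)&=u_bu_a,& R(v_au_b)&=s_as_b\,v_bu_a+c_b\,u_bv_a,\\
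R(u_av_b)&=c_a\,v_bu_a,& R(v_av_b)&=-c_ac_b\,v_bv_a.
\end{align*}
The operator $R$ is a form of the free fermion R-matrix known from the
theory of the Alexander polynomial \cite{KS}, \cite{Mu}.

To check the braid relation, identify $V_a\ot V_b\ot V_d$ with the
exterior algebra on $e_1,e_2,e_3$, where a factor $e_j$ records a letter
$v$ in position $j$. Then $R_1$ and $R_2$ are algebra homomorphisms, and
both $R_1R_2R_1$ and $R_2R_1R_2$ act by
\begin{gather*}
e_1\mapsto s_as_de_1+s_as_bc_de_2+c_bc_de_3,\\
e_2\mapsto c_as_bs_de_1+c_ac_de_2,\qquad e_3\mapsto c_ac_be_1.
\end{gather*}
Passing to $S_h$ multiplies both sides by
$\gamma_{ab}\gamma_{ad}\gamma_{bd}$.

The vectors $u_au_b$, $v_av_b$ and
\[ \xi_{ab}=\frac{s_a\,v_au_b+c_as_b\,u_av_b}{s_{\min(a,b)}},\qquad
\eta_{ab}=\frac{c_as_b\,v_au_b-s_a\,u_av_b}{s_{\min(a,b)}} \]
form an $O$-basis of $V^{\ot2}[[h]]$, as one sees by putting $h=0$. We
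have $R\xi_{ab}=\xi_{ba}$ and $R\eta_{ab}=-c_ac_b\,\eta_{ba}$. So $S_h$
is diagonalizable, with the eigenvalues
\[ \pm1,\quad\pm\la,\quad-\la c_1^2,\quad\gamma,\quad-\gamma c_2^2. \]
The matrix of $S_h$ is real and symmetric, so all $A_k$ are semisimple.
In case (i) the seven eigenvalues are distinct at $h=0$, and the
triangular form of $R$ shows that $S$ is closed. In case (ii), $S$ is the
super flip for which the $u_a$ are even and the $v_a$ are odd.

Let $I_h$ be the eigensubmodule for $\la$, let $J_h$ be the sum of the
other eigensubmodules, and let $Q_h$ be the quadratic algebra with
relations $J_h$. Since $J_h$ contains $\xi_{12}$, $\eta_{11}$ and
$u_1u_2$, we have in $Q_h$
\[ c_1(s_2/s_1)\,u_1u_1v_2=-u_1v_1u_2=-c_1\,v_1u_1u_2=0. \]
On the other hand, $I_h$ contains $u_1u_1$ and $\eta_{21}-\eta_{12}$, and
the last vector reduces to $u_1v_2+v_2u_1$ at $h=0$. Hence
\[ u_1u_1v_2+u_1v_2u_1+v_2u_1u_1\in I^{(3)}=(J^3)^\bot. \]
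It follows that $u_1u_1v_2\notin J^3$. So $u_1u_1v_2$ is a nonzero
torsion element of $Q_h$. By Proposition \ref{crit}, $M_h$ is not flat
either. We have proved

\begin{proposition}
\label{counter}
For $\dim V=4$ there are Hermitian YB deformations for which all $A_k$
are semisimple, while the quantum semigroup and one of the quadratic
algebras are not flat. One can require in addition either of the
following:

a) $S$ is closed and the eigenvalues of $S_h$ remain distinct at $h=0$;

b) $S$ is the super flip of $\CC^{2|2}$.
\end{proposition}

{\bf Remark 3.1.} Thus the splitting hypothesis of \cite{DS} cannot be
removed for all YB deformations. By a), the word ``unitary'' cannot be
replaced by ``Hermitian'' in Propositions \ref{unit} and \ref{closed}.
By b), Proposition \ref{flip} fails for the super flip, and the condition
on the eigenvalues in Proposition \ref{closed} cannot be dropped. We do
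not know whether closedness is needed in Proposition \ref{closed}. For a
unitary $S$ which is not closed, our results cover only its unitary
deformations.

\end{document}
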